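\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\calO}{\mathcal O}
\newcommand{\calN}{\mathcal N}
\newcommand{\Acrys}{\mathbb A_{\mathrm{crys}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\perf}{\mathrm{perf}}
\begin{document}

\title{De Rham--Witt complexes and descent from the perfection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two functorial cochain complexes compute the crystalline cohomology of a smooth $\mathbb F_p$-algebra: the de Rham--Witt complex, and the complex obtained by applying $\Acrys$ to the \v Cech nerve of the perfection. Drinfeld asked whether a natural map of complexes realizes the comparison between them. We show that for every prime $p$ there is no such map in either direction, even if naturality is required only for open immersions. One direction is obstructed by non-ordinary curves, and the other by the tangent bundle of an ordinary K3 surface.

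We then construct an explicit multiplicative zig-zag of length two. It exhibits the de Rham--Witt complex as a subquotient of the \v Cech complex, and in dimension one it collapses to a single map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper answers a question of Drinfeld recorded by Bhatt, Morrow and Scholze \cite[Question 8.16]{BMS}. Its scope is much narrower than that of \cite{BMS}: we settle this one question, and do not strengthen the main theorems of that paper.

\subsection{Two models for crystalline cohomology}

Let $A$ be a smooth $\mathbb F_p$-algebra with perfection $S=\varinjlim_\varphi A$. Put
\[
C^n(A)=\Acrys\big(S^{\otimes_A(n+1)}\big).
\]
This is a cosimplicial ring with a Frobenius endomorphism $\varphi$. We regard it as a differential graded ring, with \v Cech differential $\delta$ and the cup product. Quasisyntomic descent gives a canonical equivalence
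\begin{equation}\label{eq:can}
C^\bullet(A)\simeq W\Omega_A^\bullet
\end{equation}
in $D(\mathbb Z_p)$, where the right side is the de Rham--Witt complex \cite[Remark 8.15]{BMS}. The left side is the starting point of Drinfeld's stacky approach to crystals \cite{Drinfeld}. His question is whether \eqref{eq:can} comes from a natural map of complexes.

We rule this out under a very weak notion of naturality. For a smooth $\mathbb F_p$-scheme $X$, write $C_X^\bullet$ and $W\Omega_X^\bullet$ for the two complexes, viewed as presheaves on the affine opens of $X$. A map between them is a family of additive chain maps commuting with restriction. It need not respect Frobenius, products or scalars.

\begin{theorem}[cf.\ \S\S\ref{sec:to}--\ref{sec:from}]\label{thm:main1}
Let $k$ be a finite field of characteristic $p$.
\begin{enumerate}
\item Let $X/k$ be a smooth projective geometrically connected curve which is not ordinary. Then there is no quasi-isomorphism $C_X^\bullet\to W\Omega_X^\bullet$.
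\item Let $X/k$ be an ordinary K3 surface. If $p\le3$, assume that $X_{\bar k}$ contains three smooth rational curves, any two of which meet transversally at some point. Then there is no quasi-isomorphism $W\Omega_X^\bullet\to C_X^\bullet$.
\end{enumerate}
Varieties of both kinds exist for every $p$, over a suitable $k$. In particular, \eqref{eq:can} is not realized by a natural map of complexes in either direction.
\end{theorem}

The first part is elementary. For the second, a map would turn a global Witt $2$-form into a global \v Cech $2$-cocycle. Such a cocycle is a function of three nearby points, and behaves like the area of a triangle. Its derivative in the last vertex yields a connection on the tangent bundle. A K3 surface as in the theorem has no such connection if $p$ is odd. If $p=2$, the leading term of the cocycle already gives a contradiction.

\subsection{The shortest zig-zag}

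Two maps do suffice. For $i\ge0$, define subcomplexes $P^iC^\bullet$ and $D^\bullet$ of $C^\bullet=C^\bullet(A)$ by
\[
\begin{aligned}
P^iC^n&=\{x\in C^n\mid \varphi^r(x)\in p^{ri}C^n\text{ for all }r\ge0\},\\
D^n&=\{x\in P^nC^n\mid \delta x\in P^{n+1}C^{n+1}\}.
\end{aligned}
\]

\begin{theorem}[cf.\ \S\ref{sec:roof}]\label{thm:main2}
For every smooth $\mathbb F_p$-algebra $A$, there is a functorial diagram of quasi-isomorphisms of differential graded rings
\[
C^\bullet(A)\supset D^\bullet(A)\xrightarrow{\ \pi\ }W\Omega_A^\bullet
\]
realizing \eqref{eq:can}. It has the following properties.
\begin{enumerate}
\item The map $\pi$ is surjective in each degree.
\item For $x\in D^n$, the image of $\pi(x)$ in $W_r\Omega^n_A$ corresponds to the class of $p^{-rn}\varphi^r(x)$ under the isomorphism
\[
F^r\colon W_r\Omega_A^n\cong H^n(W\Omega_A^\bullet/p^r)\cong H^n(C^\bullet/p^r).
\]
\item The map $\tau^{\le1}\pi$ is an isomorphism of complexes. Thus, for $\dim A\le1$, the equivalence \eqref{eq:can} is realized by a natural inclusion $W\Omega_A^\bullet\subset C^\bullet(A)$.
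\end{enumerate}
\end{theorem}

By (3), dimension two is the first in which Theorem~\ref{thm:main1}~(2) can occur.

\begin{remark}[Relation to earlier work]
Theorem~\ref{thm:main2} is assembled from known ideas. The reconstruction of $W_r\Omega$ from crystalline cohomology goes back to Katz and to Illusie--Raynaud \cite{IR}, and was developed by Bhatt--Lurie--Mathew \cite{BLM}. The filtration $P^\star$ is the infinitely iterated Nygaard filtration familiar from the study of $\mathrm{TR}$; see Darrell--Riggenbach \cite{DR} and Andriopoulos \cite{And}. The passage from $P^\star$ to $D^\bullet$ is Deligne's d\'ecalage, cf.\ \cite[Remark 5.5]{BMS}.

The proof of Theorem~\ref{thm:main1}~(2) uses the principle that the Atiyah class obstructs linearizing a neighbourhood of the diagonal, as in Kapranov's work \cite{Kapranov} in characteristic zero.
\end{remark}

\subsection{Overview of the paper}

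In \S\ref{sec:reminders} we state the results that we quote. The two halves of Theorem~\ref{thm:main1} are proved in \S\ref{sec:to} and \S\ref{sec:from}. Theorem~\ref{thm:main2} is proved in \S\ref{sec:roof}, independently of those two sections.

\subsection*{Conventions}

Schemes are separated and of finite type over $\mathbb F_p$. Let $K^\bullet$ be a presheaf of complexes on the affine opens of $X$. We compute $H^n(X,K^\bullet)$ by the \v Cech total complex of a fixed finite affine cover. A quasi-isomorphism of such presheaves is a map which is a quasi-isomorphism on every affine open. A \emph{global $n$-cocycle} is a family of cocycles of degree $n$ compatible with restriction; it has a class in $H^n(X,K^\bullet)$. Filtration indices are denoted by $\star$.

\section{Reminders on crystalline cohomology}\label{sec:reminders}

\subsection{The de Rham--Witt complex}\label{ss:drw}

Let $A$ be a smooth $\mathbb F_p$-algebra. The terms of $W\Omega_A^\bullet=\varprojlim_rW_r\Omega_A^\bullet$ are $p$-torsion-free, and $W\Omega_A^\bullet/p\to\Omega_A^\bullet$ is a quasi-isomorphism \cite[\S I.3]{Illusie}. The operator $F^r$ induces isomorphisms
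\begin{equation}\label{eq:cartier}
W_r\Omega_A^n\cong H^n(W\Omega_A^\bullet/p^r),
\end{equation}
see \cite[III.1.4]{IR}. The Frobenius $\varphi$ equals $p^jF$ in degree $j$. The Nygaard filtration is
\[
\calN^{\ge i}W\Omega_A^j=
\begin{cases}
p^{i-1-j}VW\Omega_A^j& j<i,\\
W\Omega_A^j& j\ge i,
\end{cases}
\]
and $\varphi_i=\varphi/p^i$ is a map of complexes $\calN^{\ge i}W\Omega_A^\bullet\to W\Omega_A^\bullet$.

\subsection{The ring $\Acrys$}\label{ss:acrys}

Let $R$ be a quasiregular semiperfect ring, such as $S^{\otimes_A(n+1)}$. The ring $\Acrys(R)$ is $p$-complete, and $\Acrys(R)/p$ is the divided power envelope of $R^\flat\to R$. As an $R^\flat$-module, the latter is spanned by the products $a_1^{[l_1]}\cdots a_m^{[l_m]}$ with $a_j\in\ker(R^\flat\to R)$. Those with $\sum l_j\ge i$ span the divided power filtration $\Fil^i_{\mathrm{pd}}$. Those with $\sum l_j<(i+1)p$ span the conjugate filtration $\Fil_i^{\mathrm{conj}}$.

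Put $\calN^{\ge i}\Acrys(R)=\varphi^{-1}(p^i\Acrys(R))$. We use the following facts from \cite[Proposition 8.12, Theorem 8.14]{BMS}.
\begin{enumerate}
\item[(a)] The ring $\Acrys(R)$ is $p$-torsion-free, so $\varphi_i=\varphi/p^i$ is defined on $\calN^{\ge i}\Acrys(R)$.
\item[(b)] Modulo $p$, the image of $\calN^{\ge i}\Acrys(R)$ is $\Fil^i_{\mathrm{pd}}$ under the inclusion, and $\Fil_i^{\mathrm{conj}}$ under $\varphi_i$.
\item[(c)] The $p$-complete left Kan extension of $W\Omega$, with its Nygaard filtration and Frobenius, takes the value $\Acrys(R)$ on $R$, with its Nygaard filtration and Frobenius.
\end{enumerate}

\subsection{The \v Cech--Alexander complex}\label{ss:CA}

Let $A$ be smooth over a finite field $k$. Write $E^n(A)$ for the divided power envelope of $A^{\otimes_k(n+1)}\to A$, and $\Fil^mE^n(A)$ for its divided power filtration. There are functorial equivalences
\begin{equation}\label{eq:poincare}
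\Fil^mE^\bullet(A)\simeq\Omega_A^{\ge m}.
\end{equation}
Indeed, both sides compute the cohomology of the $m$-th divided power of the canonical ideal on the crystalline site of $A/k$, by \cite[\S V.1.2]{Berthelot} and \cite[Theorem 7.2]{BO}.

\section{Maps to the de Rham--Witt complex}\label{sec:to}

Here the obstruction comes from the terms of degree $0$.

\begin{proof}[Proof of Theorem~\ref{thm:main1}~(1)]
Suppose that $C_X^\bullet\to W\Omega_X^\bullet$ is a quasi-isomorphism. Both complexes have $p$-torsion-free terms, so reduction modulo $p$ gives a quasi-isomorphism $C_X^\bullet/p\to\Omega_X^\bullet$. In degree $0$ this is an additive map $\calO_{X,\perf}\to\calO_X$. Hence the composite
\[
H^1(X,C_X^\bullet/p)\cong H^1_{\mathrm{dR}}(X)\to H^1(X,\calO_X),
\]
which is surjective, factors through
\[
H^1(X,\calO_{X,\perf})=\varinjlim_\varphi H^1(X,\calO_X).
\]
The group $H^1(X,\calO_X)$ is finite, and $\varphi$ is not bijective on it because $X$ is not ordinary. The colimit therefore has strictly smaller order than $H^1(X,\calO_X)$, a contradiction.
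\end{proof}

Supersingular elliptic curves provide examples for every $p$.

\section{Maps from the de Rham--Witt complex}\label{sec:from}

In this section we prove Theorem~\ref{thm:main1}~(2). We first use a Frobenius splitting to remove the perfection from $C^\bullet$. We then study global $2$-cocycles in $E^\bullet$, and finally specialize to K3 surfaces.

\subsection{Frobenius splittings}

\begin{lemma}\label{lem:retract}
Let $X$ be a smooth Frobenius split scheme over a finite field $k$. Then there is a map of complexes $\rho\colon C_X^\bullet/p\to E_X^\bullet$ which admits a section. If $X$ is proper, then $\rho$ induces isomorphisms on all groups $H^n(X,-)$.
\end{lemma}

\begin{proof}
Let $\operatorname{Spec}A\subset X$ be open, with perfection $S$. Put $B=A^{\otimes_k(n+1)}$ and $I=\ker(B\to A)$. Then
\[
B_\perf=S^{\otimes_k(n+1)},\qquad S^{\otimes_A(n+1)}=B_\perf/IB_\perf.
\]

For an ideal $K$ in a perfect ring $Q$, the map from $Q$ to the divided power envelope of $K$ kills $\varphi(K)$. So the envelope depends only on the surjection $Q/\varphi(K)\to Q/K$, and $\varphi^{-1}$ identifies this surjection with the Frobenius of $Q/K$. In particular, the envelope does not change when $Q$ is replaced by $(Q/K)^\flat$. It follows that $C^n(A)/p$ is the divided power envelope of $IB_\perf$ in $B_\perf$.

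The map $B\to B_\perf$ is flat, as $B$ is regular. Divided power envelopes commute with flat base change \cite[Proposition 3.21]{BO}, so
\[
C^n(A)/p=E^n(A)\otimes_BB_\perf.
\]

Iterating a Frobenius splitting of $X$ gives an $\calO_X$-linear map $\sigma\colon\calO_{X,\perf}\to\calO_X$ with $\sigma(1)=1$. The map $\sigma^{\otimes(n+1)}\colon B_\perf\to B$ is $B$-linear, and we set $\rho=\mathrm{id}\otimes\sigma^{\otimes(n+1)}$. The coface maps insert a factor $1$, so they commute with $\rho$. Thus $\rho$ is a map of complexes, compatible with restriction, and $e\mapsto e\otimes1$ is a section.

In particular, $\rho$ is surjective on $H^n(X,-)$. Both its source and its target are isomorphic to $H^n_{\mathrm{dR}}(X)$. This group is finite if $X$ is proper, so $\rho$ is then bijective.
\end{proof}

\subsection{Cocycles and connections}

For a vector bundle $M$ on $X$, let $\mathcal P^1(M)\to M$ be the projection from its bundle of first-order principal parts. Connections on $M$ correspond to $\calO_X$-linear sections of this map. We identify $\Omega^1_X\otimes\Omega^1_X$ with $\mathcal Hom(T_X,\Omega_X^1)$ by contracting the second factor.

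\begin{proposition}\label{prop:symbol}
Let $X/k$ be a smooth surface. Suppose that $E_X^\bullet$ has a global $2$-cocycle with nonzero class in $H^2(X,E_X^\bullet)$. Then there is a tensor $s\in H^0(X,\Omega_X^1\otimes\Omega_X^1)$ with the following properties.
\begin{enumerate}
\item The image of $s$ in $H^0(X,\Omega_X^2)$ is nonzero.
\item The map $s\colon T_X\to\Omega_X^1$ lifts to an $\calO_X$-linear map $T_X\to\mathcal P^1(\Omega_X^1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We proceed in three steps.

\smallskip
\emph{The leading term.} Let $J=\Fil^1E_X^1$, with divided powers $J^{[m]}$. It has a left and a right $\calO_X$-module structure, and $J/J^{[2]}=\Omega_X^1$. In \'etale coordinates $t_i$, the ring $E_X^1$ is the divided power polynomial algebra over $\calO_X$ on the elements $\xi_i=1\otimes t_i-t_i\otimes1$. Moreover,
\[
E_X^n=E_X^1\otimes_{\calO_X}\cdots\otimes_{\calO_X}E_X^1
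\]
with $n$ factors, and each codegeneracy applies the augmentation to one factor. The normalized complex therefore has terms $J^{\otimes n}\subset\Fil^nE_X^n$.

The Dold--Kan projection onto the normalized complex is functorially homotopic to the identity. So we may assume that the given cocycle $c$ lies in $H^0(X,J\otimes J)$. Let $s$ be its image in $H^0(X,\Omega_X^1\otimes\Omega_X^1)$.

\smallskip
\emph{Proof of (1).} The normalized complex of $\gr^2E_X^\bullet$ is
\[
J^{[2]}/J^{[3]}\to\Omega_X^1\otimes\Omega_X^1,
\]
placed in degrees $1$ and $2$. Up to an overall sign, its differential is
\[
\xi_i^{[2]}\mapsto dt_i\otimes dt_i,\qquad \xi_1\xi_2\mapsto dt_1\otimes dt_2+dt_2\otimes dt_1.
\]
This map is injective with cokernel $\Omega_X^2$, in every characteristic. As $X$ is a surface, $\Fil^3E_X^\bullet$ is acyclic by \eqref{eq:poincare}. Hence
\[
H^2(X,\Fil^2E_X^\bullet)\cong H^2(X,\gr^2E_X^\bullet)\cong H^0(X,\Omega_X^2).
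\]
The cocycle $c$ has a class on the left, which corresponds to the image of $s$ on the right. This class is nonzero, since its image in $H^2(X,E_X^\bullet)$ is nonzero.

\smallskip
\emph{Proof of (2).} The image of $c$ in $H^0(X,(J/J^{[3]})\otimes\Omega_X^1)$ is a map
\[
\tilde s\colon T_X\to J/J^{[3]}.
\]
It lifts $s$, and it is linear for the right module structure on the target.

Differentiation in the left variable gives a map $\nabla\colon E_X^1\to\Omega_X^1\otimes_{\calO_X}E_X^1$, with $\nabla(\xi_i^{[m]})=-dt_i\otimes\xi_i^{[m-1]}$. This map is linear for the right module structures and lowers the divided power filtration by at most one. It therefore induces an $\calO_X$-linear map
\[
-\nabla\colon J/J^{[3]}\to\Omega_X^1\otimes_{\calO_X}(E_X^1/J^{[2]})=\mathcal P^1(\Omega_X^1)
\]
commuting with the projections to $\Omega_X^1$. The composite $-\nabla\circ\tilde s$ is the required lift.
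\end{proof}

\subsection{K3 surfaces}

\begin{proposition}\label{prop:K3}
Let $X$ be an ordinary K3 surface over a finite field $k$, and suppose that there is a quasi-isomorphism $f\colon W\Omega_X^\bullet\to C_X^\bullet$. Then $\Omega_X^1$ has an endomorphism with nonzero trace, and $\Omega_X^1$ admits a connection.
\end{proposition}

\begin{proof}
By \cite[II.7.2]{Illusie}, the slope spectral sequence of $X$ degenerates, and
\[
H^0(X,W\Omega_X^2),\qquad H^1(X,W\Omega_X^1),\qquad H^2(X,W\calO_X)
\]
are free $W(k)$-modules of ranks $1$, $20$ and $1$. A generator $\eta$ of the first module is a global $2$-cocycle, and its crystalline class is not divisible by $p$. Hence $f(\eta)$ is a global $2$-cocycle with nonzero class in $H^2(X,C_X^\bullet/p)$.

The surface $X$ is Frobenius split. Indeed, as $\Omega_X^2\cong\calO_X$, the evaluation map $\mathrm{Hom}(\varphi_*\calO_X,\calO_X)\to k$ is dual to Frobenius on $H^2(X,\calO_X)$, which is bijective. By Lemma~\ref{lem:retract}, the global cocycle $\rho(f(\eta))$ has nonzero class. Let $s$ be the tensor given by Proposition~\ref{prop:symbol}.

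Choose a nonzero $2$-form $\omega$, view it as an isomorphism $T_X\cong\Omega_X^1$, and put $e=s\circ\omega^{-1}\in\mathrm{End}(\Omega_X^1)$. The image of $s$ in $\Omega_X^2$ is $\pm\mathrm{tr}(e)\,\omega$, as one checks on the tensors $dt_i\otimes dt_j$. Thus $\mathrm{tr}(e)\ne0$.

The algebra $\mathrm{End}(\Omega_X^1)$ is finite-dimensional. So there is a Fitting decomposition $\Omega_X^1=M\oplus M'$, with $e$ invertible on $M$ and nilpotent on $M'$. We have $M\ne0$ because $\mathrm{tr}(e)\neq0$. By Proposition~\ref{prop:symbol}~(2), $e$ lifts to a map $\tilde e\colon\Omega^1_X\to\mathcal P^1(\Omega_X^1)$. The composite
\[
M\xrightarrow{e^{-1}}M\xrightarrow{\ \tilde e\ }\mathcal P^1(\Omega_X^1)\to\mathcal P^1(M)
\]
is a section of $\mathcal P^1(M)\to M$, so $M$ has a connection. Either $M=\Omega_X^1$, or $M$ is a line bundle and $M'\cong M^{-1}$. In both cases $\Omega_X^1$ has a connection.
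\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}~(2)]
We show that the conclusion of Proposition~\ref{prop:K3} cannot hold. We may extend scalars to $\bar k$.

If $\Omega_X^1$ has a connection, then its Atiyah class vanishes. So does the trace of the square of this class, which is $c_1^2-2c_2=-48$ in $H^2(X,\Omega_X^2)\cong\bar k$. This excludes $p\ge5$.

Now let $Z\subset X$ be a smooth rational curve. Its normal sequence
\[
0\to\calO_Z(2)\to T_X|_Z\to\calO_Z(-2)\to0
\]
splits, as $H^1(Z,\calO_Z(4))=0$. A connection on $T_X$ would restrict to $Z$ and induce a connection on the direct summand $\calO_Z(2)$. The degree of a line bundle with a connection is divisible by $p$, so this excludes $p=3$.

Finally let $p=2$. The characteristic polynomial of an endomorphism of $T_X$ has constant coefficients. If the trace is nonzero, its two roots are distinct, so $T_X=L_1\oplus L_2$ is a sum of line bundles. On a smooth rational curve $Z$, one summand has degree $2$ and the other has degree $-2$. The subbundle $T_Z\cong\calO_Z(2)$ has no nonzero map to the second, so it equals the first. Thus each smooth rational curve is everywhere tangent to $L_1$ or everywhere tangent to $L_2$. Two of the three given curves are tangent to the same summand, and these cannot meet transversally.
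\end{proof}

It remains to produce the surfaces.

\begin{lemma}
For every $p$, there is an ordinary smooth quartic surface over a finite field of characteristic $p$ which contains three distinct coplanar lines.
\end{lemma}

\begin{proof}
Consider the vector space of quartic forms
\[
h=xyz\cdot\ell(x,y,z)+w\cdot g(x,y,z,w)
\]
over $\overline{\mathbb F}_p$, where $\ell$ is linear and $g$ is cubic. Each vanishes on the three lines $\{w=xyz=0\}$.

This linear system embeds the open set $\{w\ne0\}$, so by Bertini's theorem a general member is smooth there. A singular point on $\{w=0\}$ is a singular point of the plane curve $xyz\ell=0$ at which $g$ vanishes. For general $\ell$ this curve has six singular points, and a general $g$ vanishes at none of them. Hence a general member is smooth.

A smooth quartic is ordinary exactly when the coefficient of $(xyzw)^{p-1}$ in $h^{p-1}$ is nonzero. This coefficient is a polynomial function of $h$, with value $1$ at $h=xyzw$. So a general member is both smooth and ordinary.
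\end{proof}

This completes the proof of Theorem~\ref{thm:main1}.

\section{The de Rham--Witt complex as a subquotient}\label{sec:roof}

In this section we prove Theorem~\ref{thm:main2}. We express the filtration of $W\Omega^\bullet$ by degree in terms of the Nygaard filtration and Frobenius, in a form that can be transported to $C^\bullet$.

\subsection{Iterating the Nygaard filtration}

\begin{construction}\label{cons:P}
For a decreasing $\mathbb N$-indexed filtered object $M^\star$ of $D(\mathbb Z_p)$, let $M^\star_{(r)}$ have the same terms, with each transition map $M^{i+1}\to M^i$ multiplied by $p^r$. We regard $M^0$ as a constant filtered object, so there is a canonical map $\mathrm{can}\colon M^\star\to M^0$.

Suppose we are given a filtered map $\varphi_\star\colon M^\star\to M^0_{(1)}$. We define $\mathsf P^\star(M)$ as the fibre of
\[
\partial\colon\prod_{r\ge0}M^\star_{(r)}\to\prod_{r\ge0}M^0_{(r+1)},\qquad
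(x_r)_r\mapsto\big(\mathrm{can}(x_{r+1})-\varphi_\star(x_r)\big)_r.
\]
This is functorial in the pair $(M^\star,\varphi_\star)$. Projection to the $r$-th factor, followed by $\mathrm{can}$, gives natural filtered maps
\[
\mathrm{pr}_r\colon\mathsf P^\star(M)\to M^0_{(r)}.
\]
\end{construction}

The divided Frobenius maps satisfy $\varphi_i=p\varphi_{i+1}$ on $\calN^{\ge i+1}$. So the construction applies to both Nygaard filtrations of \S\ref{sec:reminders}.

\begin{lemma}\label{lem:P}
The map $\mathrm{pr}_0$ induces the following identifications of filtered objects.
\begin{enumerate}
\item For a smooth $\mathbb F_p$-algebra $A$, we have $\mathsf P^\star(W\Omega_A)\simeq W\Omega_A^{\ge\star}$.
\item For a quasiregular semiperfect ring $R$, we have
\[
\mathsf P^i(\Acrys(R))\simeq\{x\in\Acrys(R)\mid\varphi^r(x)\in p^{ri}\Acrys(R)\text{ for all }r\ge0\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
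In each case we show that $\partial$ is termwise surjective, and compute its kernel. Fix the filtration index $i$.

(1) In degree $j\ge i$, the map $\mathrm{can}$ is the identity. The equations $x_{r+1}-\varphi_i(x_r)=y_r$ then have a unique solution for each choice of $x_0\in W\Omega_A^j$. In degree $j<i$, write $x_r=p^{i-1-j}Vz_r$. The map $\partial$ becomes
\[
(z_r)_r\mapsto(p^{i-1-j}Vz_{r+1}-z_r)_r.
\]
This is bijective, because $V^m$ vanishes on $W_m\Omega_A^j$ and $W\Omega_A^j=\varprojlim_mW_m\Omega_A^j$.

(2) The kernel consists of the sequences $x_r=\varphi_i^r(x_0)$ all of whose terms lie in $\calN^{\ge i}$. This is the stated group. For $i=0$, surjectivity follows by recursion as in (1).

Let $i\ge1$. We argue as in \cite[Lemma 8.19]{BMS}. The source and target of $\partial$ are $p$-complete, so it is enough to prove surjectivity modulo $p$. Since $ip\ge i+1$, we have
\[
\Acrys(R)/p=\Fil^{\mathrm{conj}}_{i-1}+\Fil^{i+1}_{\mathrm{pd}}.
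\]
Given $(y_r)_r$, fact (b) of \S\ref{ss:acrys} lets us write
\[
y_r\equiv\varphi_{i-1}(a_r)+b_r\pmod p,\qquad a_r\in\calN^{\ge i-1},\quad b_r\in\calN^{\ge i+1}.
\]
Put $b_{-1}=0$ and $x_r=b_{r-1}-pa_r\in\calN^{\ge i}$. Then $x_{r+1}\equiv b_r$ and $\varphi_i(x_r)\equiv-\varphi_{i-1}(a_r)$ modulo $p$. Hence $x_{r+1}-\varphi_i(x_r)\equiv y_r$, as required.
\end{proof}

\begin{proposition}\label{prop:filtered}
For a smooth $\mathbb F_p$-algebra $A$, the equivalence \eqref{eq:can} lifts to a functorial filtered equivalence $P^\star C^\bullet(A)\simeq W\Omega_A^{\ge\star}$, compatible with the maps $\mathrm{pr}_r$.
\end{proposition}

\begin{proof}
Take the $p$-complete left Kan extension of the pair $(\calN^{\ge\star}W\Omega,\varphi_\star)$. It satisfies descent along $A\to S$. For the underlying complex this is \cite[Remark 8.15]{BMS}. Each Nygaard graded piece is a finite extension of shifted exterior powers of the cotangent complex \cite[Lemma 8.2]{BMS}, and these satisfy flat descent \cite[Theorem 3.1]{BMS}.

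By fact (c) of \S\ref{ss:acrys}, descent gives an equivalence of pairs
\[
(\calN^{\ge\star}W\Omega_A^\bullet,\varphi_\star)\simeq(\calN^{\ge\star}C^\bullet(A),\varphi_\star)
\]
lifting \eqref{eq:can}. Here the divided Frobenius maps on $C^n$ are determined by $\varphi$, as $C^n$ is $p$-torsion-free. Now apply Construction~\ref{cons:P} and Lemma~\ref{lem:P}.
\end{proof}

\subsection{The comparison map}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Proposition~\ref{prop:filtered} gives $\gr_P^nC^\bullet\simeq W\Omega_A^n[-n]$. It also identifies the connecting map $H^n(\gr_P^nC^\bullet)\to H^{n+1}(\gr_P^{n+1}C^\bullet)$ with $d$.

The group $D^n$ consists of the elements of $P^nC^n$ that become cocycles in $\gr_P^nC^\bullet$. Taking cohomology classes therefore defines surjections
\[
\pi\colon D^n\to H^n(\gr_P^nC^\bullet)\cong W\Omega_A^n,
\]
and these form a map of complexes. This gives (1).

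\smallskip
\emph{The two maps are quasi-isomorphisms.} Put $P^{-1}C^\bullet=C^\bullet$. The $n$-cocycles of $D^\bullet$ are those of $P^nC^\bullet$, and its $n$-coboundaries form the group $\delta(P^{n-1}C^{n-1})\cap P^nC^n$. Hence
\[
H^n(D^\bullet)=\mathrm{im}\big(H^n(P^nC^\bullet)\to H^n(P^{n-1}C^\bullet)\big).
\]
The map $H^n(W\Omega_A^{\ge n})\to H^n(W\Omega_A^{\ge n-1})$ is surjective, and its target is $H^n(W\Omega_A^\bullet)$. By Proposition~\ref{prop:filtered}, the inclusion $D^\bullet\subset C^\bullet$ is thus a quasi-isomorphism.

Filter $D^\bullet$ by degree. We have two filtered maps $D^{\ge\star}\to W\Omega_A^{\ge\star}$. One is $\pi$, and the other is the inclusion $D^{\ge\star}\subset P^\star C^\bullet$ followed by Proposition~\ref{prop:filtered}. They agree on $H^n(\gr^n)$ for all $n$, by the definition of $\pi$. The source and target lie in the heart of the Beilinson $t$-structure, where a map is determined by its effect on these groups \cite[Theorem 5.4]{BMS}. So the two maps agree in the filtered derived category. It follows that $\pi$ is a quasi-isomorphism and that the diagram realizes \eqref{eq:can}.

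\smallskip
\emph{The formula and the products.} On the $n$-th graded piece, $\mathrm{pr}_r$ induces a map $\gr^n\mathsf P^\star(M)\to M^0/p^r$. In degree $n$, this is $F^r$ for $M=W\Omega_A^\bullet$, and it is $p^{-rn}\varphi^r$ for $M=C^\bullet$. The compatibility in Proposition~\ref{prop:filtered} therefore proves (2).

The cofaces of $C^\bullet$ are $\varphi$-equivariant ring maps. Hence $P^\star$ is multiplicative, and $D^\bullet$ is a subring by the Leibniz rule. The equivalence \eqref{eq:can} is one of $E_\infty$-algebras, so it respects products on cohomology modulo $p^r$. The isomorphism \eqref{eq:cartier} and the map $x\mapsto p^{-rn}\varphi^r(x)$ are also multiplicative. By (2), the composite of $\pi$ with each projection $W\Omega_A^\bullet\to W_r\Omega_A^\bullet$ is a ring map. So $\pi$ is a ring map.

\smallskip
\emph{Low degrees.} Frobenius is an automorphism of $C^0=W(S)$, so $P^1C^0=\bigcap_rp^rW(S)=0$. Consequently
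\[
D^0=H^0(\gr_P^0C^\bullet)\cong W(A)
\]
and
\[
\ker(D^1\to D^2)=H^1(P^1C^\bullet)\cong\ker(W\Omega_A^1\to W\Omega_A^2).
\]
Both isomorphisms are given by $\pi$, so $\tau^{\le1}\pi$ is an isomorphism. If $\dim A\le1$, then $W\Omega_A^\bullet=\tau^{\le1}W\Omega_A^\bullet$, and the inverse of $\tau^{\le1}\pi$ is the inclusion claimed in (3).
\end{proof}

\end{document}
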